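\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eqdef}{\overset{\mbox{\tiny def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dt}{\mathfrak{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\SN}{\mathcal{S}_N}
\newcommand{\ZN}{\mathcal{Z}_N}
\newcommand{\EN}{\mathcal{E}_N}
\newcommand{\pa}{\partial_{\vec{\alpha}}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Spacetime Expansion as Linear Damping]{Spacetime Expansion as Linear Damping: A Short Proof of Future Stability for Relativistic Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

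\begin{abstract}
In this article, we give a short proof of Speck's theorem on the future stability of homogeneous isotropic relativistic fluids with $p=c_s^2\rho$, $0\le c_s^2\le 1/3$, in expanding spatially flat spacetimes. We use fluid variables in which the expansion rate multiplies a single, exactly linear term. Its contribution to the standard energy identity has a pointwise sign at every order of differentiation, so global existence follows from Gronwall's inequality. For $0<c_s^2<1/3$, the proof also weakens the hypotheses: the inverse of the scale factor need only be integrable. When $c_s^2=1/3$ and this integrability fails, we give an elementary proof that arbitrarily small perturbations can blow up in finite time.
\end{abstract}

\maketitle

\section{Introduction and Summary of Main Results}\label{S:INTRO}

In this article, we revisit the theorem of Speck \cite[Theorem 8.1]{Spe13} that sufficiently fast expansion prevents singularities from forming in a nearly quiet fluid. The spacetime is $[1,\infty)\times\R^3$ with the prescribed metric
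\begin{equation}
g=-dt^2+e^{2\Omega(t)}\sum_{j=1}^3(dx^j)^2,\qquad \Omega(1)=0.
\end{equation}
The fluid has energy density $\rho>0$, pressure $p=K\rho$, and future-directed unit four-velocity $u$. The constant $K=c_s^2$ lies in $[0,1/3]$, and we set $\kappa\eqdef 1-3K\ge0$. If $D$ is the Levi-Civita connection of $g$, then the relativistic Euler equations read
\begin{subequations}\label{E:EULER}
\begin{align}
u^\alpha D_\alpha\ln\rho+(1+K)D_\alpha u^\alpha&=0,\label{E:EULERRHO}\\
u^\alpha D_\alpha u^\mu+\frac{K}{1+K}\big\{u^\alpha u^\mu+(g^{-1})^{\alpha\mu}\big\}D_\alpha\ln\rho&=0.\label{E:EULERU}
\end{align}
\end{subequations}
Each constant $\bar\rho>0$ gives a background solution
\begin{equation}\label{E:BACKGROUND}
\widetilde\rho=\bar\rho\, e^{-3(1+K)\Omega},\qquad \widetilde u^\mu=\delta^\mu_0 .
\end{equation}
We measure perturbations of it by $L\eqdef\ln(\rho/\widetilde\rho)$ and $u^1,u^2,u^3$.

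\begin{center}\textbf{Hypotheses on the scale factor}\end{center}
\begin{align}
&\Omega\in C^1([1,\infty))\quad\text{and}\quad \omega\eqdef\tfrac{d}{dt}\Omega\ge0,\tag*{\textbf{H1}}\label{H1}\\
&\mathcal I\eqdef\int_1^\infty\lambda(t)\,dt<\infty,\quad\text{where}\quad
\lambda\eqdef\begin{cases}e^{-2\Omega},&K=0,\\ e^{-\Omega},&0<K\le1/3.\end{cases}\tag*{\textbf{H2}}\label{H2}
\end{align}
When $0<K<1/3$, the theorem includes a decay rate for the velocity. It is expressed through a continuous weight $\B:[0,\infty)\to(0,\infty)$ such that
\begin{equation}
e^{-\kappa\Omega}\B(\Omega)\ \text{is non-increasing for large }\Omega,\qquad \int_1^\infty e^{-\Omega(t)}\B(\Omega(t))\,dt<\infty.\tag*{\textbf{H3}}\label{H3}
\end{equation}
This places no further restriction on the metric, since $\B\equiv1$ is allowed.

The following summary is made precise in Theorems \ref{T:MAIN} and \ref{T:BLOWUP}.

\begin{quote}
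\textbf{Main Results.} Under \ref{H1}--\ref{H2}, small Sobolev perturbations of the data of \eqref{E:BACKGROUND} yield solutions that exist for all $t\ge1$. These solutions stay small in the weighted norm of \cite{Spe13}, for any weight satisfying \ref{H3}. If $K=1/3$ and \ref{H1} holds but \ref{H2} fails, then there are arbitrarily small smooth perturbations whose gradients blow up in finite time.
\end{quote}

\begin{remark}\label{R:HYP}
Assumptions \textbf{A1}--\textbf{A3} of \cite{Spe13} imply \ref{H1}--\ref{H3}. For $K\in\{0,1/3\}$ the two sets of hypotheses agree. For $0<K<1/3$, Speck assumes \ref{H1} and \ref{H3}, with the monotonicity written as $\B'/\B\le\kappa$. (His weight is given on $[1,\infty)$, and we take any positive continuous extension to $[0,\infty)$.) He also assumes that $\B$ is increasing, which yields \ref{H2}, and that $\int_1^\infty d\Omega/\B(\Omega)<\infty$. These conditions force $\B(\Omega)\gtrsim\Omega$, and hence $\int_1^\infty\Omega e^{-\Omega}\,dt<\infty$. Thus $e^{\Omega}=t(1+\ln t)^2$, for example, is covered here but not there.
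\end{remark}

\subsection{Background and connections to previous work}

Brauer, Rendall, and Reula \cite{BRR94} discovered the stabilizing effect of expansion in Newtonian cosmology. Rodnianski and Speck \cite{RS13} and Speck \cite{Spe12} established it for the Euler--Einstein system with a positive cosmological constant. General scale factors were treated in \cite{Spe13}.

The difficulty is that $\omega$ is not integrable in time, while in the usual variables it multiplies nonlinear terms of no definite sign. We know of three ways in which such terms have been controlled.
\begin{itemize}
\item Speck \cite{Spe13} couples Christodoulou's energy currents to a second, lower-order norm. That norm supplies decay at the rate $1/\B$, and his hypotheses make $\omega/\B$ integrable.
\item The Fuchsian method of Oliynyk \cite{Oli16} absorbs these terms into the dissipation. It uses a global existence theorem for singular hyperbolic systems, with structural conditions on each block of the coefficients. For exponential expansion and $0<K\le1/3$, this is the shortest earlier argument known to us. For power-law and linear expansion, see \cite{Wei18,FOW21,FOOW24}.
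\item Fajman, Ofner, Oliynyk, and Wyatt \cite{FOOW25} add a correction to the energy that makes the entire perturbation decay. They treat $e^\Omega=t^\alpha$ on $\mathbb T^3$.
\end{itemize}
In our variables, terms of this kind do not occur. On the other hand, \cite{FOW21,FOOW24,FOOW25} reach expansion rates for which \ref{H2} fails, and our argument does not. See \cite{OO26} for the sharp threshold in that regime.

Two earlier changes of variables are close to ours. Our density variable $\phi$ was used by Oliynyk \cite{Oli21}, and by Marshall and Oliynyk \cite{MO23}, to study tilted fluids with $K>1/3$. The block-diagonal symmetrizer already appears there. Their velocity variables, however, are singular where the fluid is at rest, and they leave a nonlinear source. In \cite{FOOW24}, a different transformation makes the expansion term linear up to quadratic errors. What we add is a velocity variable $y$ that removes the errors altogether, together with the resulting pointwise sign. From \cite{Spe13} we take the decoupling of the dust equations and the idea of reading off lower-order decay from the velocity equation.

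The instability statement in \cite{Spe13} is a corollary of conformal invariance and Christodoulou's monograph \cite{Chr07}. We use the same conformal reduction, and then adapt the half-space averaging argument that Sideris \cite{Sid85} devised for non-relativistic fluids. Averaging arguments for large relativistic data appear in \cite{GT99,PS06}, and a proof by characteristics for radiation on $\mathbb T^3$ appears in \cite{FOOW25}. Our argument gives gradient blow-up and a lifespan bound. It does not reprove Christodoulou's description of the singularity as a shock.

\subsection{Outline of the analysis}

Let $n=\rho^{1/(1+K)}$ be the particle density. A spatially homogeneous solution, at rest or not, has the classical first integrals $e^{3\Omega}nu^0$ and $n^Ku_j$. Up to constant factors, these equal $e^\phi$ and $e^{K\phi+\kappa\Omega}y^j$, where
\[
\phi=\frac{L}{1+K}+\ln u^0,\qquad y^j=(u^0)^{-K}e^{\Omega}u^j .
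\]
Homogeneous solutions therefore satisfy the linear equations $\partial_t\phi=0$ and $\partial_ty=-\kappa\omega y$. For a general solution, every additional term contains a spatial derivative and comes with the integrable factor $e^{-\Omega}$. The linear damping commutes with spatial derivatives, and the symmetrizer is block diagonal with a constant $\phi$-block. Consequently, all terms containing $\omega$ can be dropped from the energy estimate. The decay of $y$ is not needed for global existence, and we derive it afterwards.

\subsection{Outline of the article}
\begin{itemize}
\item In Section \ref{S:NOTATION}, we fix notation.
\item In Section \ref{S:FORM}, we derive the equations for $(\phi,y)$.
\item In Section \ref{S:ENERGY}, we prove the energy inequality.
\item In Section \ref{S:MAIN}, we deduce the stability theorem.
\item In Section \ref{S:SHARP}, which is not used in the stability proof, we prove blow-up for radiation.
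\end{itemize}
The only results that we quote are local existence (Theorem \ref{T:LOCAL}) and the textbook facts in Appendix \ref{A:TOOLS}.

\section{Notation}\label{S:NOTATION}

Greek indices run over $0,\dots,3$, Latin indices run over $1,2,3$, and repeated indices are summed. The symbols $\nabla$, $\dv$, $|\cdot|$, and $\langle\cdot,\cdot\rangle$ are Euclidean. The standard basis of column vectors of $\R^3$ is $\mathbf e_1,\mathbf e_2,\mathbf e_3$, and $\mathbb I$ is the identity matrix. We write $\pa$ for a spatial derivative with multi-index $\vec\alpha$, and $H^M=H^M(\R^3)$. An integer $N\ge3$ is fixed throughout.

We write $a\lesssim b$ for $a\le Cb$, $a=O(b)$ for $|a|\lesssim b$, and $a\approx b$ for $a\lesssim b\lesssim a$. Unless we say otherwise, constants depend only on $K$ and $N$.

\section{A Formulation of the Relativistic Euler Equations with Linear Damping}\label{S:FORM}

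\subsection{The new variables}

Set
\begin{equation}
U\eqdef e^\Omega(u^1,u^2,u^3)^T,\qquad \gamma\eqdef u^0=\sqrt{1+|U|^2},\qquad v\eqdef U/\gamma,
\end{equation}
so that $\gamma=(1-|v|^2)^{-1/2}$. Our unknown is $Z\eqdef(\phi,y)$, where
\begin{equation}
\phi\eqdef\frac{L}{1+K}+\ln\gamma,\qquad y\eqdef\gamma^{-K}U=\gamma^{1-K}v .
\end{equation}
The map $v\mapsto y$ is radial, and $|y|$ increases from $0$ to $\infty$ as $|v|$ increases from $0$ to $1$. Its Jacobian $\gamma^{1-K}\{\mathbb I+(1-K)\gamma^2vv^T\}$ is symmetric and positive definite. Hence $v$, $\gamma$, and $U$ are smooth functions of $y\in\R^3$, and the matrices
\begin{equation}
J(y)\eqdef\frac{\partial v}{\partial y},\qquad G(y)\eqdef\gamma^{1+K}J(y)
\end{equation}
are symmetric and positive definite, with $J(0)=G(0)=\mathbb I$. Moreover, $U\mapsto y$ and $(L,U)\mapsto Z$ are time-independent diffeomorphisms of $\R^3$ and $\R^4$ that fix the origin.

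\begin{proposition}[\textbf{The Equations for $\phi$ and $y$}]\label{P:FORM}
Let $\Dt\eqdef\partial_t+e^{-\Omega}v^j\partial_j$. The system \eqref{E:EULER} is equivalent to
\begin{subequations}
\begin{align}
\Dt\phi+e^{-\Omega}\dv v&=0,\label{E:PHI}\\
\gamma^{1+K}(\Dt y+\kappa\omega y)+Ke^{-\Omega}\big\{\nabla\phi-\gamma^2(v\dv v+v^k\nabla v^k)\big\}&=0.\label{E:Y}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
The non-zero Christoffel symbols are $\Gamma^j_{0k}=\Gamma^j_{k0}=\omega\delta^j_k$ and $\Gamma^0_{jk}=\omega g_{jk}$. Since $u^\alpha\partial_\alpha=\gamma\Dt$, we have
\[
D_\alpha u^\alpha=\gamma\big(\Dt\ln\gamma+e^{-\Omega}\dv v+3\omega\big),\qquad
u^\alpha D_\alpha u^j=e^{-\Omega}\gamma\big(\Dt U^j+\omega U^j\big).
\]
Also, $\ln(\rho/\bar\rho)=(1+K)(\phi-\ln\gamma-3\Omega)$. Dividing \eqref{E:EULERRHO} by $(1+K)\gamma$ therefore gives \eqref{E:PHI}. The spatial components of \eqref{E:EULERU}, multiplied by $e^\Omega$, are
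\[
\gamma\big\{\Dt U-KU\Dt\ln\gamma+\kappa\omega U\big\}+K\gamma^2v\,\Dt\phi+Ke^{-\Omega}(\nabla\phi-\nabla\ln\gamma)=0 .
\]
The expression in braces equals $\gamma^K(\Dt y+\kappa\omega y)$. Substituting \eqref{E:PHI} and $\nabla\ln\gamma=\gamma^2v^k\nabla v^k$ gives \eqref{E:Y}.

These steps are reversible. The time component of \eqref{E:EULERU} follows from the spatial ones, because the left side of \eqref{E:EULERU} is $g$-orthogonal to $u$.
\end{proof}

\begin{corollary}[\textbf{Symmetric Hyperbolic Form}]\label{C:SYM}
If $K>0$, then \eqref{E:EULER} is equivalent to
\begin{equation}\label{E:SYSTEM}
\partial_tZ+e^{-\Omega}M^j(y)\partial_jZ=-\kappa\omega\begin{pmatrix}0\\ y\end{pmatrix},\qquad M^j\eqdef(A^0)^{-1}A^j,
\end{equation}
where $A^0(y)$ and $A^j(y)$ are the symmetric matrices
\begin{equation}
A^0\eqdef\begin{pmatrix}K&0\\0&G\end{pmatrix},\qquad
A^j\eqdef v^jA^0+K\begin{pmatrix}0&\mathbf e_j^TJ\\ J\mathbf e_j&-\gamma^2J(v\mathbf e_j^T+\mathbf e_jv^T)J\end{pmatrix}.
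\end{equation}
If $K=0$, set $w\eqdef e^\Omega y=e^{2\Omega}(u^1,u^2,u^3)^T$ and $b\eqdef e^{-\Omega}v$. Then \eqref{E:EULER} is equivalent to
\begin{equation}\label{E:DUST}
\partial_tw+b^j\partial_jw=0,\qquad \partial_t\phi+b^j\partial_j\phi=-\dv b .
\end{equation}
\end{corollary}

\begin{proof}
For $K>0$, multiply \eqref{E:PHI} by $K$ and \eqref{E:Y} by $J$. Then use $v\dv v+v^k\nabla v^k=(v\mathbf e_j^T+\mathbf e_jv^T)\partial_jv$ and $\partial_jv=J\partial_jy$. For $K=0$, equation \eqref{E:Y} says that $\Dt y+\omega y=0$, that is, $\Dt w=0$.
\end{proof}

\subsection{Local existence and the continuation principle}

The following facts are standard; see \cite{Kat75} and \cite[Chapter 2]{Maj84}. Their proofs take no time derivatives of $B^j$ or $f$, so it is enough that $\omega$ is continuous.

\begin{theorem}[\textbf{Local Existence and Continuation}]\label{T:LOCAL}
\emph{(i)} Consider the system
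\[
B^0(W)\partial_tW+B^j(t,W)\partial_jW=f(t,W),
\]
where the $B^\mu$ are symmetric, $B^0$ is positive definite, and $f(t,0)=0$. Assume that $B^\mu$, $f$, and all their $W$-derivatives are continuous on $[1,\infty)\times\R^d$. Then data in $H^N$ at $t=1$ determine a unique maximal solution
\[
W\in C^0([1,T_{max}),H^N)\cap C^1([1,T_{max}),H^{N-1}).
\]
If $T_{max}<\infty$, then $\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty}$ is unbounded on $[1,T_{max})$.

\emph{(ii)} Let $b\in C^0([1,T),H^N)$ and $f\in C^0([1,T),H^{N-1})$. For data in $H^{N-1}$, the linear equation $\partial_t\phi+b^j\partial_j\phi=f$ has a unique solution in $C^0([1,T),H^{N-1})\cap C^1([1,T),H^{N-2})$.
\end{theorem}

When $K>0$, we apply (i) to \eqref{E:SYSTEM} multiplied by $A^0$. When $K=0$, we apply (i) to the equation for $w$, in which $b$ is a function of $(t,w)$, and then (ii) to the equation for $\phi$. By Lemma \ref{L:SOBOLEV}, we obtain the unique maximal solution of \eqref{E:EULER} with
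\begin{equation}\label{E:CLASS}
u^0-1,\ u^j\in C^0([1,T_{max}),H^N),\qquad
L\in\begin{cases}C^0([1,T_{max}),H^{N-1}),&K=0,\\ C^0([1,T_{max}),H^N),&K>0.\end{cases}
\end{equation}
This is the solution considered in \cite{Spe13}. It is $C^1$ in $(t,x)$, except that for $K=0$ and $N=3$ the density is, as in that article, only known to be continuous.

\section{Norms, Energies, and the Energy Inequality}\label{S:ENERGY}

\begin{definition}[\textbf{Norms and Energies}]
The norm of \cite{Spe13} is
\begin{equation}
\SN\eqdef\begin{cases}
\|L\|_{H^{N-1}}+e^{\Omega}\sum_j\|U^j\|_{H^N},&K=0,\\
\|L\|_{H^N}+\sum_j\|U^j\|_{H^N}+\B(\Omega)\|U\|_{H^{N-1}},&0<K<1/3,\\
\|L\|_{H^N}+\sum_j\|U^j\|_{H^N},&K=1/3,
\end{cases}
\end{equation}
where we recall that $U^j=e^\Omega u^j$. For $K>0$, we set
\begin{equation}
\ZN\eqdef\|Z\|_{H^N},\qquad \EN^2\eqdef\sum_{|\vec\alpha|\le N}\int_{\R^3}\langle A^0(y)\pa Z,\pa Z\rangle\,d^3x .
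\end{equation}
For $K=0$, we set $\ZN^2=\EN^2\eqdef\|w\|_{H^N}^2+\|\phi\|_{H^{N-1}}^2$.
\end{definition}

\begin{proposition}[\textbf{Energy Inequality}]\label{P:ENERGY}
Assume \ref{H1}. There is a $\delta\in(0,1]$, depending only on $K$ and $N$, such that at every time at which $\ZN\le\delta$, we have
\begin{equation}\label{E:ENERGYINEQ}
\EN\approx\ZN\qquad\text{and}\qquad\frac{d}{dt}\EN^2\le C\lambda\,\EN^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{The case $K>0$.} The symmetric matrix
\[
P(y)\eqdef2G(y)+y^k\frac{\partial G}{\partial y^k}(y)
\]
equals $2\mathbb I$ at $y=0$. By Sobolev embedding, we can choose $\delta\le1$ so that $\ZN\le\delta$ implies $P(y)\ge0$ at every point. It also implies that $Z$ and $\nabla Z$ are $O(1)$, and hence that $\EN\approx\ZN$.

Let $|\vec\alpha|\le N$. Applying $A^0\pa$ to \eqref{E:SYSTEM} gives
\begin{equation}\label{E:COMMUTED}
A^0\partial_t\pa Z+e^{-\Omega}A^j\partial_j\pa Z=-\kappa\omega\begin{pmatrix}0\\ G\pa y\end{pmatrix}-e^{-\Omega}A^0[\pa,M^j]\partial_jZ .
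\end{equation}
By Lemma \ref{L:SOBOLEV}, the last term is $O(e^{-\Omega}\ZN)$ in $L^2$. By the chain rule and \eqref{E:SYSTEM},
\[
\partial_t(A^0)+e^{-\Omega}\partial_j(A^j)=-\kappa\omega\begin{pmatrix}0&0\\0&y^k\,\partial G/\partial y^k\end{pmatrix}+O(e^{-\Omega})
\]
pointwise. The energy identity of Lemma \ref{L:IDENTITY}, applied to \eqref{E:COMMUTED}, therefore yields
\begin{equation}
\frac{d}{dt}\EN^2=-\kappa\omega\sum_{|\vec\alpha|\le N}\int_{\R^3}\langle P(y)\pa y,\pa y\rangle\,d^3x+O(e^{-\Omega}\ZN^2).
\end{equation}
Since $\kappa\omega\ge0$ and $P(y)\ge0$, this proves \eqref{E:ENERGYINEQ}.

\emph{The case $K=0$.} Take $\delta=1$. By Lemma \ref{L:SOBOLEV},
\[
\|b\|_{H^N}\lesssim e^{-\Omega}\|y\|_{H^N}=e^{-2\Omega}\|w\|_{H^N}\le e^{-2\Omega}\EN .
\]
Differentiate the first equation in \eqref{E:DUST} up to $N$ times and the second up to $N-1$ times. In $L^2$, the commutators are $O(\|b\|_{H^N}\EN)$ and the derivatives of $\dv b$ are $O(\|b\|_{H^N})$. Lemma \ref{L:IDENTITY} gives
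\[
\frac{d}{dt}\EN^2\lesssim\|b\|_{H^N}(\EN^2+\EN)\lesssim e^{-2\Omega}\EN^2 .\qedhere
\]
\end{proof}

\section{The Future Stability Theorem}\label{S:MAIN}

By Remark \ref{R:HYP}, the next theorem contains \cite[Theorem 8.1]{Spe13}.

\begin{theorem}[\textbf{Future Stability}]\label{T:MAIN}
Let $0\le K\le1/3$ and $N\ge3$. Assume \ref{H1}--\ref{H2}, and if $0<K<1/3$, let $\B$ satisfy \ref{H3}. There are constants $\epsilon_0\in(0,1)$ and $C_*\ge1$ with the following property. If $\epsilon\le\epsilon_0$ and the data satisfy $\SN(1)\le C_*^{-1}\epsilon$, then the solution \eqref{E:CLASS} has $T_{max}=\infty$, and
\begin{equation}
\SN(t)\le\epsilon\qquad\text{for all }t\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
In this proof, constants may also depend on $\mathcal I$, on $\B$, and on the integral in \ref{H3}. Let $\mathring\epsilon\eqdef\SN(1)\le1$. It suffices to show that $T_{max}=\infty$ and $\SN\lesssim\mathring\epsilon$ when $\mathring\epsilon$ is small.

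\emph{Global existence.} Lemma \ref{L:SOBOLEV}, applied to the map $(L,U)\mapsto Z$, gives $\ZN(1)\lesssim\mathring\epsilon$. By Proposition \ref{P:ENERGY} and Gronwall's inequality,
\begin{equation}\label{E:GRONWALL}
\ZN(t)\le Ce^{C\mathcal I}\mathring\epsilon
\end{equation}
for as long as $\ZN\le\delta$. Take $\mathring\epsilon$ so small that the right side is at most $\delta/2$. By continuity, \eqref{E:GRONWALL} then holds on all of $[1,T_{max})$. Sobolev embedding and Theorem \ref{T:LOCAL} give $T_{max}=\infty$.

We now apply Lemma \ref{L:SOBOLEV} to the inverse map $Z\mapsto(L,U)$, recalling that $e^\Omega U=w$ when $K=0$. It shows that every term of $\SN$ other than $\B(\Omega)\|U\|_{H^{N-1}}$ is $O(\mathring\epsilon)$. This settles the cases $K=0$ and $K=1/3$.

\emph{Decay when $0<K<1/3$.} By \eqref{E:SYSTEM} and \eqref{E:GRONWALL},
\[
\|\partial_t(e^{\kappa\Omega}y)\|_{H^{N-1}}\le e^{(\kappa-1)\Omega}\|M^j\partial_jZ\|_{H^{N-1}}\lesssim\mathring\epsilon\,e^{(\kappa-1)\Omega}.
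\]
The function $\beta(t)\eqdef e^{-\kappa\Omega(t)}\B(\Omega(t))$ is positive, continuous, and eventually non-increasing. Hence $\beta(t)\lesssim\beta(s)$ whenever $1\le s\le t$, and
\begin{align*}
\B(\Omega(t))\|y(t)\|_{H^{N-1}}
&\lesssim\mathring\epsilon\,\beta(t)\Big(1+\int_1^te^{(\kappa-1)\Omega(s)}\,ds\Big)\\
&\lesssim\mathring\epsilon\Big(\beta(1)+\int_1^\infty e^{-\Omega(s)}\B(\Omega(s))\,ds\Big)\lesssim\mathring\epsilon .
\end{align*}
Since $\|U\|_{H^{N-1}}\lesssim\|y\|_{H^{N-1}}$ by Lemma \ref{L:SOBOLEV}, the proof is complete.
\end{proof}

\section{The Sharpness of the Integrability Hypothesis for Radiation}\label{S:SHARP}

Let $K=1/3$ and $\tau\eqdef\int_1^te^{-\Omega(t')}\,dt'$. Since $\kappa=0$, the system \eqref{E:SYSTEM} becomes $\partial_\tau Z+M^j(y)\partial_jZ=0$, which is its form for $\Omega\equiv0$. Thus $(L,U)$ solves the Euler equations for the Minkowski metric $m$ in the coordinates $(x^0,x)=(\tau,x)$. This is the well-known conformal invariance. With $\theta\eqdef e^{L/4}$ and $U^0\eqdef\gamma$, we therefore have the conservation laws
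\begin{equation}\label{E:CONSERVATION}
\partial_\mu(\theta^3U^\mu)=0,\qquad\partial_\mu T^{\mu\nu}=0,\qquad T^{\mu\nu}\eqdef\theta^4\big\{4U^\mu U^\nu+(m^{-1})^{\mu\nu}\big\}.
\end{equation}
Let $\xi\eqdef(-1,\sqrt3,0,0)$, which is conormal to the plane sound front $\{\sqrt3x^1=\tau\}$. We use two combinations of the conserved quantities:
\begin{equation}
\eta\eqdef T^{00}-4\theta^3\gamma+1,\qquad X^\mu\eqdef\tfrac12T^{\mu\nu}\xi_\nu+4\theta^3U^\mu .
\end{equation}
The first is a relative entropy in the sense of Dafermos \cite{Daf79}. On the background solution, $\eta=0$, $\xi_\mu X^\mu=-1$, and $X^0=5/2$.

\begin{lemma}[\textbf{Sums of Squares}]\label{L:SQUARES}
Let $\Phi\eqdef\xi_\mu X^\mu+1$. For all $\theta>0$ and $U\in\R^3$,
\[
\eta\ge0,\qquad\Phi\ge0,\qquad|X^0-\tfrac52|\lesssim\sqrt\Phi+\eta .
\]
\end{lemma}

\begin{proof}
Set $V=\theta^2U$, $r=\theta^2\gamma-\theta$, $s=\theta^2-1$, and $q=\theta^2\xi_\mu U^\mu+\theta=\sqrt3V^1-r$. Expanding, and using $\gamma^2=1+|U|^2$ and $m^{-1}(\xi,\xi)=2$, we find
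\begin{align*}
\eta&=\theta^4(4\gamma^2-1)-4\theta^3\gamma+1=2r^2+2|V|^2+s^2,\\
\Phi&=2\theta^4(\xi_\mu U^\mu)^2+\theta^4+4\theta^3\xi_\mu U^\mu+1=2q^2+s^2,\\
X^0&=2\theta^2\gamma q+2\theta^3\gamma+\tfrac12\theta^4
=\tfrac52+2q+4s+\big\{2(r+\theta-1)q+|V|^2-r^2+\tfrac32s^2\big\}.
\end{align*}
We have $2q+4s=O(\sqrt\Phi)$. Since $|\theta-1|\le|s|$ and $q^2\lesssim\eta$, the expression in braces is $O(\eta)$.
\end{proof}

\begin{theorem}[\textbf{Finite-Time Blow-Up When $K=1/3$}]\label{T:BLOWUP}
There is an absolute constant $C_1$ with the following property. Let $K=1/3$, assume \ref{H1}, and suppose that $\int_1^\infty e^{-\Omega}\,dt=\infty$. Let the data $\mathring{\mathbf W}=(\mathring L,\mathring u^1,\mathring u^2,\mathring u^3)\in H^N$ be supported in $\{|x|\le1\}$ and satisfy
\begin{equation}\label{E:DATA}
\|\mathring{\mathbf W}\|_{L^\infty}<1,\qquad
Q\eqdef\int_{\{x^1>0\}}x^1\Big(\mathring L+\frac4{\sqrt3}\mathring u^1\Big)\,d^3x>C_1\|\mathring{\mathbf W}\|_{L^2}^2 .
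\end{equation}
Then $\int_1^{T_{max}}e^{-\Omega}\,dt\le\exp(C_1/Q)$. In particular $T_{max}<\infty$, and $\|\nabla(L,U)\|_{L^\infty}$ is unbounded on $[1,T_{max})$.
\end{theorem}

The conditions \eqref{E:DATA} are open among data supported in the unit ball. If such data have $Q>0$, then all their sufficiently small positive multiples satisfy \eqref{E:DATA}.

\begin{proof}
\emph{The support of the solution.} On a compact interval of existence, $Z$ and $\nabla Z$ are bounded. Hence, with constants that depend on the solution,
\[
\partial_\tau\phi+\dv y=O(|Z|),\qquad\partial_\tau y+\tfrac13\nabla\phi=O(|Z|).
\]
It follows that $h\eqdef\phi^2+3|y|^2$ satisfies $\partial_\tau h+\dv(2\phi y)=O(h)$, while $|2\phi y|\le h/\sqrt3$. Integrating over $\{|x|>1+\tau/\sqrt3\}$ and applying Gronwall's inequality, we see that $Z=0$ in this region.

\emph{A Riccati inequality.} From now on, constants are absolute. By \eqref{E:CONSERVATION}, the integral $\mathcal H\eqdef\int_{\R^3}\eta\,d^3x$ is independent of $\tau$, and $\partial_\mu X^\mu=0$. Define
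\[
F(\tau)\eqdef\int_{\{\sqrt3x^1>\tau\}}(\sqrt3x^1-\tau)\big(X^0-\tfrac52\big)\,d^3x .
\]
The weight vanishes on the boundary of the half-space, and its spacetime gradient is $\xi$. Applying the divergence theorem to $X$ minus its background value, we obtain
\[
F'(\tau)=\int_{\{\sqrt3x^1>\tau\}}\Phi\,d^3x\ge0 .
\]
Both integrands vanish outside the cap $\{x^1>\tau/\sqrt3,\ |x|\le1+\tau/\sqrt3\}$, on which the weight is at most $\sqrt3$. The cap has height $1$ and base area $\pi(1+2\tau/\sqrt3)$. Lemma \ref{L:SQUARES} and the Cauchy--Schwarz inequality therefore give
\begin{equation}\label{E:RICCATI}
F\le C_2\sqrt{(1+\tau)F'}+C_2\mathcal H .
\end{equation}

\emph{Conclusion.} At $\tau=0$, Taylor's theorem gives
\[
\eta=O(|\mathring{\mathbf W}|^2),\qquad X^0-\tfrac52=\tfrac32\Big(\mathring L+\frac4{\sqrt3}\mathring u^1\Big)+O(|\mathring{\mathbf W}|^2).
\]
Hence $Y\eqdef F-C_2\mathcal H$ satisfies $Y(0)\ge\frac{3\sqrt3}{2}Q-C\|\mathring{\mathbf W}\|_{L^2}^2\ge Q>0$ if $C_1$ is large. Since $Y$ is non-decreasing, it stays positive, and \eqref{E:RICCATI} gives $Y'/Y^2\ge C_2^{-2}(1+\tau)^{-1}$. Integrating, we find that $\ln(1+\tau)\le C_2^2/Q$ for as long as the solution exists. This proves the lifespan bound once $C_1\ge C_2^2$.

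Finally, $(L,U)$ is supported in a fixed ball for $t<T_{max}$. If its gradient were bounded, then $(L,U)$ would be bounded as well. So would $Z$ and $\nabla Z$, contradicting Theorem \ref{T:LOCAL}.
\end{proof}

\appendix

\section{Sobolev--Moser Inequalities and the Basic Energy Identity}\label{A:TOOLS}

For the following standard facts, see \cite[Chapter 2]{Maj84} or \cite[Chapters 13 and 16]{Tay11}.

\begin{lemma}\label{L:SOBOLEV}
\emph{(i)} Let $M\ge2$ be an integer. Then $H^M$ is an algebra that embeds in $L^\infty$. If $\Psi$ is smooth on $\R^d$ and $\Psi(0)=0$, then $f\mapsto\Psi(f)$ is continuous on $H^M$, and $\|\Psi(f)\|_{H^M}\le C\|f\|_{H^M}$. Here $C$ depends only on $\Psi$, $M$, and an upper bound for $\|f\|_{L^\infty}$.

\emph{(ii)} If $N\ge3$ and $|\vec\alpha|\le M\le N$, then
\[
\|[\pa,f]\partial_jh\|_{L^2}\lesssim\|\nabla f\|_{H^{N-1}}\|h\|_{H^M}.
\]
\end{lemma}

To see (ii), note that a Leibniz term with $k\ge1$ derivatives on $f$ is a product of factors in $H^{N-k}$ and $H^{k-1}$. These exponents sum to at least $2$, so the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ suffice.

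\begin{lemma}\label{L:IDENTITY}
Let $B^\mu(t,x)$ be symmetric $C^1$ matrices on $[t_1,t_2]\times\R^3$, bounded together with their first derivatives. Suppose that $W,f\in C^0([t_1,t_2],L^2)$ and that $B^\mu\partial_\mu W=f$ in the sense of distributions. Then
\[
\frac{d}{dt}\int_{\R^3}\langle B^0W,W\rangle\,d^3x=\int_{\R^3}\big\langle(\partial_\mu B^\mu)W+2f,\,W\big\rangle\,d^3x .
\]
\end{lemma}

For smooth $W$ this is an integration by parts. The general case follows from Friedrichs' mollifier lemma.

\end{document}
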